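\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\val}{\mathfrak v}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trop}{trop}

\title{Prime initial ideals and Khovanskii bases:\\
a short proof of Bossinger's criterion}
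\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract:}
Bossinger's criterion says that the generators of a homogeneous coordinate ring form a Khovanskii basis for a valuation if the matrix of their values has full rank and defines a prime initial ideal. We prove it directly from the definitions, by one chain of inequalities. The only outside fact in the proof is that the dimension of an affine domain equals its transcendence degree. We also give short proofs of the converse and of a version without grading.

\section{Introduction}

A \emph{toric degeneration} trades a projective variety for a toric one with the same Hilbert polynomial, and so turns geometric questions into questions about lattice points. Two common ways to find one are to put a \emph{valuation} on the homogeneous coordinate ring and to pass to an \emph{initial ideal} of the defining ideal. This note is about a theorem that tells when the two agree.

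\begin{example}\label{ex:cubic}
Let $X\subset\mathbb P^2$ be the cubic $x_2^2x_3-x_1^3-x_3^3=0$. Assign to a form its degree and its order of vanishing at $[0:1:0]\in X$. The three coordinates get the values $(1,1)$, $(1,0)$, $(1,3)$. With these as weights, the lowest part of the equation is the irreducible binomial $x_2^2x_3-x_1^3$. The theorem concludes that the value of \emph{every} form not vanishing identically on $X$ is a sum of copies of these three vectors.
\end{example}

\subsection{Background and Motivation}

Let $A=\CC[x_1,\dots,x_n]/I$ be the coordinate ring of an irreducible subvariety of a projective space, or of a product of projective spaces. Let $d$ be the Krull dimension of $A$ and $b_i\neq0$ the class of $x_i$. Given a valuation $\val:A\setminus\{0\}\to\ZZ^d$, let $M$ be the matrix with columns $\val(b_1),\dots,\val(b_n)$.

Kaveh and Manon \cite{KM19} construct valuations from prime initial ideals. The central theorem of Bossinger's thesis \cite[Theorem~10, announced as Theorem~1]{Bos18} starts instead from a given valuation of full rank. From primeness of $\init_M(I)$ it deduces that the columns of $M$ generate all values. The thesis tacitly takes $M$ to have rank $d$. This hypothesis is explicit in the journal version \cite[Theorem~1]{Bos21}. It cannot be omitted, and it excludes no case in which the conclusion is true (Example~\ref{ex:rank}).

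We know two proofs. The one in \cite{Bos18} compares $\val$ with the quasi-valuation $\val_M$ of Kaveh and Manon. It uses their description of the graded algebra of $\val_M$, a standard monomial basis from Gr\"obner theory, and the fact that full-rank valuations have one-dimensional leaves, which comes from Abhyankar's inequality.

The proof in \cite{Bos21} is shorter, and it is the closest earlier work. It uses one-dimensional leaves to place $\init_M(I)$ inside a toric ideal. The two prime ideals are then equal because they have the same height. This step needs the dimension of a toric ideal and the invariance of dimension under Gr\"obner degeneration. Finally, the Khovanskii basis criterion \cite[Theorem~2.17]{KM19} converts the equality of ideals into a statement about $\val$. A detailed graded version of that criterion is in \cite{Sch24}.

\begin{question}\label{Q}
Can Bossinger's criterion be proved from the definitions, without this machinery?
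\end{question}

\subsection{Results}

We answer Question~\ref{Q} positively. The statement is the following, and Theorem~\ref{thm:main} gives it in more detail.

\begin{theorem*}[Bossinger]
If $M$ has rank $d$ and $\init_M(I)$ is prime, then the $\val(b_i)$ generate the value semigroup, their convex hull is the Newton--Okounkov body, and the $b_i$ form a Khovanskii basis.
\end{theorem*}

The idea is as follows. The value of a polynomial in the $b_i$ is at least its lowest weight, and the task is to show that the excess vanishes for suitable representatives. There is no excess for polynomials in $d$ generators with linearly independent values. Every non-zero element of $A$ divides such a polynomial. Primeness makes the excess additive on products, and two non-negative quantities with sum zero both vanish.

Representatives of greatest weight, and the use of primeness to multiply them, come from \cite{KM19}; they also appear in Teissier's work \cite{Tei14}. Two other ingredients are classical. Monomials in elements with independent values cannot cancel, as in the proof of Abhyankar's inequality, and an element divides the constant term of any equation it satisfies. Our contribution is to combine these in Proposition~\ref{prop:key}, which replaces the toric ideal, the height comparison and the results on leaves and standard monomials. We have not found this argument in the literature.

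Section~\ref{sec:prelim} fixes notation and \S\ref{sec:proof} contains the whole proof, which uses no result from \cite{Bos18,Bos21,KM19}. In \S\ref{sec:trop} we record the tropical consequence. Section~\ref{sec:further} is not needed for the main theorem. It treats the converse, which is part of \cite[Theorem~1]{Bos21}, and removes the grading.

\section{Preliminary notions}\label{sec:prelim}

Let $P=\CC[x_1,\dots,x_n]$ be the total coordinate ring of a product of $s\ge1$ projective spaces. Thus $P$ is $\ZZ^s_{\ge0}$-graded, and the variables of the $t$-th factor have as degree the standard basis vector $\varepsilon_t$. Let $I\subset P$ be a homogeneous prime ideal containing no variable. (This is weaker than the assumption in \cite{Bos18} that $I$ is generated in total degree at least two.) Put
\[
A=P/I,\qquad \pi:P\to A,\qquad b_i=\pi(x_i),\qquad d=\dim A .
\]
We write $A_\lambda$ for the part of degree $\lambda\in\ZZ^s_{\ge0}$ and $A_{[k]}$ for the part of total degree $k$. A \emph{lift} of $a\in A$ is an element of $\pi^{-1}(a)$. Since $d$ is the transcendence degree of $A$ \cite[\S13.1]{Eis95}, any $d+1$ elements of its fraction field are algebraically dependent.

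\subsection{Valuations}

Fix a translation-invariant total order $\prec$ on $\ZZ^d$.

\begin{definition}
A \emph{valuation} is a map $\val:A\setminus\{0\}\to\ZZ^d$, extended by $\val(0)=\infty$, with
\[
\val(aa')=\val(a)+\val(a'),\qquad
\val(a+a')\succeq\min\{\val(a),\val(a')\},\qquad
\val(\CC^*)=0 .
\]
Its \emph{value semigroup} is $S(A,\val)=\val(A\setminus\{0\})$. It has \emph{full rank} if $S(A,\val)$ spans $\mathbb R^d$. Its \emph{Newton--Okounkov body} $\Delta(A,\val)$ is the closure of $\bigcup_{k>0}\frac1k\val(A_{[k]}\setminus\{0\})$.
\end{definition}

The axioms give $\val(a+a')=\val(a)$ whenever $\val(a)\prec\val(a')$. Let $F_{\succeq\gamma}$ and $F_{\succ\gamma}$ be the spaces of elements of value $\succeq\gamma$ and $\succ\gamma$, and set
\[
\gr_\val(A)=\bigoplus_{\gamma\in\ZZ^d}F_{\succeq\gamma}/F_{\succ\gamma}.
\]
This algebra is a domain because $\val$ is additive on products. A non-zero $a\in A$ has a non-zero class $\bar a$ in degree $\val(a)$. The $b_i$ form a \emph{Khovanskii basis} if the homomorphism
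\[
\varphi:P\to\gr_\val(A),\qquad x_i\mapsto\bar b_i,
\]
is surjective.

\subsection{Weighting matrices}

\begin{definition}
The \emph{weighting matrix} of $\val$ is $M=(\val(b_1),\dots,\val(b_n))\in\ZZ^{d\times n}$. The monomial $x^u$ has \emph{weight} $Mu=\val(b^u)$. For $0\ne f\in P$, let $\wt(f)$ be the least weight of a term of $f$, and let $\init_M(f)$ be the sum of the terms of that weight. The \emph{initial ideal} $\init_M(I)$ is generated by the $\init_M(f)$ with $0\neq f\in I$.
\end{definition}

Three facts are immediate for non-zero $f,g\in P$. Since $P$ is a domain,
\begin{equation}\label{eq:mult}
\wt(fg)=\wt(f)+\wt(g),\qquad \init_M(fg)=\init_M(f)\init_M(g).
\end{equation}
Applying the valuation axioms to the terms of $f$ gives
\begin{equation}\label{eq:ineq}
\val(\pi(f))\succeq\wt(f),\quad\text{with equality if $\init_M(f)$ is a single term.}
\end{equation}
Since $\pi$ sends the terms of greater weight into $F_{\succ\wt(f)}$,
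\begin{equation}\label{eq:phi}
\varphi(\init_M(f))\ \text{ is the class of }\ \pi(f)\ \text{ in }\ F_{\succeq\wt(f)}/F_{\succ\wt(f)}.
\end{equation}
In particular $\init_M(I)\subseteq\ker\varphi$.

\section{Valuations with prime initial ideal}

\subsection{The main theorem}\label{sec:proof}

Call a non-zero polynomial $f$ \emph{reduced} if $\init_M(f)\notin\init_M(I)$. A reduced polynomial does not lie in $I$. The first step is standard.

\begin{lemma}\label{lem:lift}
Every non-zero $a\in A$ has a reduced lift. It can be chosen to have terms only in those degrees in which $a$ has a non-zero component.
\end{lemma}

\begin{proof}
Since $I$ is homogeneous, deleting the terms of all other degrees turns a lift of $a$ into a lift of $a$, and does not lower its weight. Only finitely many monomials remain available. So among all lifts of $a$ there is one of greatest weight, say $f$, with terms only in the stated degrees.

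Suppose $\init_M(f)=\sum_jh_j\init_M(g_j)$ with $0\ne g_j\in I$. The equation remains true if we keep only the terms of $h_j$ of weight $\wt(f)-\wt(g_j)$. Then $f-\sum_jh_jg_j$ is a lift of $a$ of greater weight, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that $\rank M=d$ and that $\init_M(I)$ is prime. Then $\val(\pi(f))=\wt(f)$ for every reduced $f$.
\end{proposition}

\begin{proof}
Number the variables so that the first $d$ columns of $M$ are linearly independent, and put $R=\CC[x_1,\dots,x_d]$. Distinct monomials of $R$ have distinct weights. By \eqref{eq:ineq}, every non-zero $r\in R$ therefore satisfies $\val(\pi(r))=\wt(r)$, and in particular $\pi(r)\neq0$.

Let $a=\pi(f)\neq0$. The elements $b_1,\dots,b_d,a$ are algebraically dependent, so $\sum_{j\ge0}\pi(r_j)a^j=0$ with $r_j\in R$ not all zero. After cancelling a power of $a$ we have $r:=r_0\neq0$. Hence
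\[
aa'=\pi(r)\qquad\text{for some }0\neq a'\in A.
\]
Let $f'$ be a reduced lift of $a'$. By \eqref{eq:mult} and primeness, $ff'$ is reduced. This forces $\wt(r)\preceq\wt(ff')$, for otherwise $\init_M(ff')$ would be the initial form of $ff'-r\in I$. Using \eqref{eq:ineq} for $f'$ we obtain
\begin{equation}\label{eq:chain}
\val(a)+\val(a')\;=\;\wt(r)\;\preceq\;\wt(f)+\wt(f')\;\preceq\;\wt(f)+\val(a').
\end{equation}
So $\val(a)\preceq\wt(f)$. The opposite inequality is \eqref{eq:ineq}.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that $\rank M=d$ and that $\init_M(I)$ is prime. Then
\begin{enumerate}[(i)]
\item $S(A,\val)$ is generated by $\val(b_1),\dots,\val(b_n)$;
\item $\Delta(A,\val)=\conv(\val(b_1),\dots,\val(b_n))$;
\item $b_1,\dots,b_n$ is a Khovanskii basis, and $\varphi$ induces an isomorphism $P/\init_M(I)\cong\gr_\val(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\neq a\in A$ and let $f$ be a lift as in Lemma~\ref{lem:lift}. By Proposition~\ref{prop:key} we have $\val(a)=\wt(f)=Mu$ for some monomial $x^u$ of $f$. Conversely, each $Mu$ with $u\in\ZZ_{\ge0}^n$ is the value of $b^u$. This proves (i).

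If $a\in A_{[k]}$, then $u_1+\dots+u_n=k$. So $\bigcup_{k>0}\frac1k\val(A_{[k]}\setminus\{0\})$ is the set of convex combinations of the columns of $M$ with rational coefficients. Taking the closure gives (ii).

By \eqref{eq:phi} we have $\bar a=\varphi(\init_M(f))$, so $\varphi$ is surjective. As $\varphi$ is graded by weight, its kernel is spanned by polynomials $g$ with $g=\init_M(g)$. For these, \eqref{eq:phi} gives $\val(\pi(g))\succ\wt(g)$. By Proposition~\ref{prop:key} they are not reduced, so they lie in $\init_M(I)$. This proves (iii).
\end{proof}

For $s>1$ one may also form the Newton--Okounkov body along a single ray of degrees, usually that of $(1,\dots,1)$. The convex hull in (ii) must then be replaced by a Minkowski sum, as in \cite{Bos21}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, every $\lambda\in\ZZ_{\ge0}^s$ satisfies
\[
\overline{\bigcup_{k>0}\tfrac1k\val(A_{k\lambda}\setminus\{0\})}
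=\sum_{t=1}^s\lambda_t\conv(\val(b_i)\mid\deg x_i=\varepsilon_t).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lift} and Proposition~\ref{prop:key} give $\val(A_{k\lambda}\setminus\{0\})=\{Mu\mid\deg x^u=k\lambda\}$. The vectors $u/k$ that occur are exactly the non-negative rational vectors whose entries in the $t$-th block add up to $\lambda_t$ for each $t$.
\end{proof}

If $\val$ has full rank and (i) holds, then $\rank M=d$. Theorem~\ref{thm:main} therefore covers every case in which the conclusion of \cite[Theorem~10]{Bos18} is true. The rank condition does not follow from the other hypotheses printed there.

\begin{example}\label{ex:rank}
Let $A\subset\CC[y,z]$ be generated by $b_1=z^2$, $b_2=z(y+z)$, $b_3=(y+z)^2$, so that $I=(x_1x_3-x_2^2)$ and $d=2$. Let $\val(a)$ be the lexicographically least $(i,j)$ such that $y^iz^j$ occurs in $a$. All three generators have value $(0,2)$, so $\init_M(I)=I$ is prime. But $\val(b_2-b_1)=(1,1)$. Thus $\val$ has full rank and (i) fails.
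\end{example}

\begin{remark}
In applications one often starts from a valuation $\val'$ with values in $\ZZ^{d-s}$ that does not record the degree, such as the order of vanishing in Example~\ref{ex:cubic}. One then takes $\val(a)=(\lambda,\val'(a_\lambda))$, where $a_\lambda$ is the non-zero component of $a$ of lexicographically least degree, and compares degrees first. Since $I$ is homogeneous, the extra rows of $M$ do not change the initial ideal.
\end{remark}

\subsection{Passing to a weight vector}\label{sec:trop}

The \emph{tropicalization} $\trop(V(I))$ is the set of $\mathbf w\in\mathbb R^n$ for which $\init_{\mathbf w}(I)$ contains no monomial. To read Theorem~\ref{thm:main} tropically we quote one standard fact, which is used only here: for homogeneous $I$ and any weighting matrix $M$ there is $\mathbf w\in\mathbb Q^n$ with $\init_{\mathbf w}(I)=\init_M(I)$ (see \cite{KM19} and \cite[Lemma~3]{Bos21}).

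\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main} there is $\mathbf w\in\trop(V(I))$ such that $\init_{\mathbf w}(I)$ is prime and $\gr_\val(A)\cong P/\init_{\mathbf w}(I)$.
\end{corollary}

\begin{proof}
Take $\mathbf w$ as above. Then $\init_{\mathbf w}(I)=\ker\varphi$, and this ideal contains no monomial because $\varphi(x^u)=\overline{b^u}\neq0$.
\end{proof}

\section{The converse and the ungraded case}\label{sec:further}

\subsection{The converse}

The next statement is the other half of \cite[Theorem~1]{Bos21}. Our proof is the usual subduction argument. A single algebraic relation provides both the subduction step and its termination.

\begin{theorem}\label{thm:converse}
Assume that $\val$ has full rank and that $\val(b_1),\dots,\val(b_n)$ generate $S(A,\val)$. Then $\rank M=d$ and $\init_M(I)$ is prime.
\end{theorem}

\begin{proof}
The statement on the rank is clear. Let the first $d$ columns of $M$ be linearly independent, and extend $\val$ to the fraction field of $A$.

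\smallskip
\emph{Claim:} If $0\neq a\in A_\lambda$ and $\val(a)=Mv$ with $v\in\ZZ^n_{\ge0}$, then $\deg x^v=\lambda$ and $\val(a-cb^v)\succ\val(a)$ for some $c\in\CC^*$.

\smallskip
\emph{Proof of claim:} The fraction $z=a/b^v$ has value $0$ and is homogeneous of degree $\delta=\lambda-\deg x^v$. Take a non-trivial relation $\sum_ub^up_u(z)=0$, where $b^u$ runs over monomials in $b_1,\dots,b_d$ and $p_u\in\CC[T]$. We may take it homogeneous for $\deg T=\delta$. The $b^u$ have distinct values and the sum vanishes, so some non-zero $p_u$ has $\val(p_u(z))\neq0$. This $p_u$ has at least two terms, which forces $\delta=0$. Split $p_u(z)$ into a constant and linear factors $z-c$. Each factor has value $\succeq0$, so one has value $\succ0$, and for this one $c\neq0$. Multiplying it by $b^v$ proves the claim.

\smallskip
By hypothesis the claim applies to every non-zero $a\in A_\lambda$. Apply it to $a$, then to $a-cb^v$, and so on. The steps use monomials of degree $\lambda$ with strictly increasing weights, so we reach $0$. Thus $a$ has a lift $f$ with $\wt(f)=\val(a)$.

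Now let $0\neq g\in\ker\varphi$ with $g=\init_M(g)$. By the claim applied to $a=b^u$, monomials of equal weight have equal degree, so $\pi(g)$ is homogeneous. By \eqref{eq:phi} we have $\val(\pi(g))\succ\wt(g)$. So either $g\in I$, or $\pi(g)$ has a lift $f$ with $\wt(f)\succ\wt(g)$, and then $g=\init_M(g-f)$ with $g-f\in I$. In both cases $g\in\init_M(I)$. Hence $\init_M(I)=\ker\varphi$, which is prime because $\gr_\val(A)$ is a domain.
\end{proof}

\subsection{Removing the grading}

Now let $I\subset P$ be any prime ideal containing no variable. The grading entered the proof of Theorem~\ref{thm:main}(i) and (iii) only through Lemma~\ref{lem:lift}. We replace that lemma by a version of Mora's weak normal form \cite{Mor82}, in which $a$ may be multiplied by a polynomial $e$ with $\init_M(e)=1$. By \eqref{eq:ineq} and \eqref{eq:phi}, the element $\pi(e)a$ has the same value as $a$ and the same class in $\gr_\val(A)$.

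\begin{lemma}\label{lem:mora}
For every non-zero $a\in A$ there is $e\in P$ with $\init_M(e)=1$ such that $\pi(e)a$ has a reduced lift.
\end{lemma}

\begin{proof}
Let $L$ be the set of all lifts of all elements $\pi(e)a$ with $\init_M(e)=1$. Then $0\notin L$. As in Lemma~\ref{lem:lift}, an element of greatest weight in $L$ is reduced. Suppose there is none.

In this proof degree means total degree. Let $t$ be a new variable of degree $1$ and weight $0$. For $f\in L$ and $N\ge\deg f$ put
\[
[f]_N=t^N\init_M(f)(x_1/t,\dots,x_n/t)\in P[t].
\]
By Hilbert's basis theorem, finitely many $[f_j]_{N_j}$ generate the same ideal as all the $[f]_N$. Choose $N$ so that $L$ has an element of degree at most $N$ whose weight exceeds every $\wt(f_j)$. Let $f$ have the greatest weight among the elements of $L$ of degree at most $N$.

Express $[f]_N$ in the generators, take the part of degree $N$ and weight $\wt(f)$, and set $t=1$. This gives $\init_M(f)=\sum_jh_j\init_M(f_j)$, where every term of $h_j$ has degree at most $N-N_j$ and weight $\wt(f)-\wt(f_j)\succ0$. If $e,e_j$ are multipliers for $f,f_j$, then $e-\sum_jh_je_j$ has initial form $1$. So $f-\sum_jh_jf_j$ lies in $L$. It has degree at most $N$ and greater weight than $f$, a contradiction.
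\end{proof}

\begin{theorem}
Parts (i) and (iii) of Theorem~\ref{thm:main} hold without the assumption that $I$ is homogeneous.
\end{theorem}

\begin{proof}
In the proof of Proposition~\ref{prop:key}, let $f'$ be a reduced lift of $\pi(e)a'$ as in Lemma~\ref{lem:mora}. Then $ff'-er\in I$, $\wt(er)=\wt(r)$ and $\val(\pi(f'))=\val(a')$, so \eqref{eq:chain} holds unchanged. In the proof of Theorem~\ref{thm:main}(i) and (iii), replace $a$ by a multiple $\pi(e)a$ as in Lemma~\ref{lem:mora}. This changes neither $\val(a)$ nor $\bar a$.
\end{proof}

\end{document}
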